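\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=\smallskipamount,font=\normalfont}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\gr}{\operatorname{gr}}

\title[Williams' conjecture for meteor graphs]{Williams' conjecture for meteor graphs follows from the marriage theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meteor graphs are the essential graphs made of two disjoint cycles and paths leading from one to the other. Cordeiro, Gillaspy, Gon\c{c}alves and Hazrat showed that, for these graphs, shift equivalence agrees with strong shift equivalence, and hence with graded Morita equivalence of the Leavitt path algebras. We give a short proof. A shift equivalence conjugates all high powers of the two edge shifts, and one application of the marriage theorem turns a conjugacy of a suitable power into a conjugacy of the shifts. The same proof covers all graphs of Gelfand--Kirillov dimension three.
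\end{abstract}

\maketitle

\section{Introduction}

The bi-infinite paths in a finite directed graph $E$ form a compact space $X_E$, on which the shift $\sigma_E$ acts as a homeomorphism. These systems model all shifts of finite type, and classifying them up to conjugacy is a basic problem of symbolic dynamics.

Williams \cite{williams} translated conjugacy into a relation between adjacency matrices, called \emph{strong shift equivalence} (SSE). He also defined \emph{shift equivalence} (SE), a coarser relation for which Krieger's dimension group is a complete invariant \cite{krieger}. The statement that SE implies SSE became known as Williams' conjecture. Kim and Roush refuted it \cite{KR92,KR99}, which leaves the question of the graphs for which it is true. The question also matters in algebra, because graded Morita equivalence of Leavitt path algebras lies between SSE and SE \cite{hazd}.

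Cordeiro, Gillaspy, Gon\c{c}alves and Hazrat \cite{CGGH} proved the conjecture for meteor graphs. They analyse the talented monoid, show that the class is closed under SE, and bring each graph to a normal form by splittings and amalgamations. A matrix computation then shows that SE preserves certain path counts, and further graph moves connect any two normal forms with matching counts. Do, Hazrat and Nam \cite{DHN} extended this method to graphs of Gelfand--Kirillov dimension three, and Ara, Do and Nam \cite{ADN} to chains of three cycles of pairwise coprime lengths. The related classification up to graded isomorphism, for graphs with disjoint cycles, is the subject of a preprint of Va\v{s} \cite{vas}.

This note proves the main theorem of \cite{CGGH} without normal forms and without computing any invariant. If $E$ and $F$ are shift equivalent, then $\sigma_E^n$ and $\sigma_F^n$ are conjugate for all large $n$. For such an $n$, we can view the two shifts as $n$-th roots of a single homeomorphism of $X_E$. When $E$ is a meteor graph, $X_E$ has finitely many periodic points, so $n$ can be chosen to make the two roots agree on them. Every other orbit of either root consists of exactly $n$ orbits of the common power. The marriage theorem therefore pairs the infinite orbits of one root with those of the other. Since the nonperiodic points are isolated, this pairing gives a conjugacy.

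The ingredients have precedents. The passage from SE to conjugacy of high powers is classical; see \cite[\S7.5]{LM}. Cancelling a factor $n$ by means of a matching goes back to K\"onig \cite{konig}, and is familiar from the cancellation law for equidecomposability. The closest dynamical work is that of Salo and T\"orm\"a \cite{ST}. They classify the subshifts in which every point is periodic or isolated by a labelled graph of orbit counts, and they build conjugacies one orbit at a time, as we do. They leave open whether SE implies conjugacy for countable shifts of finite type. What we add is Theorem~\ref{thm:roots}, on uniqueness of roots, and its application to Williams' conjecture.

Section~\ref{sec:background} fixes terminology and states the published results that we quote, all of which hold for arbitrary essential graphs. Section~\ref{sec:roots} proves the theorem on roots and describes the edge shift of a meteor graph. Section~\ref{sec:main} deduces the main result, Theorem~\ref{thm:main}. No result of \cite{ADN,CGGH,DHN,ST,vas} is used.

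\section{Background: Graphs, Shifts and Algebras}\label{sec:background}

\subsection{Graphs}

A \emph{graph} $E$ has a finite vertex set $E^0$, a finite edge set $E^1$, and source and range maps $s,r\colon E^1\to E^0$. It is \emph{essential} if every vertex both emits and receives an edge; we do not require it to be connected. The entry $A_E(v,w)$ of its \emph{adjacency matrix} counts the edges from $v$ to $w$.

A \emph{path} is a sequence of edges with $r(e_i)=s(e_{i+1})$. A \emph{cycle} is a closed path of positive length whose edges have distinct sources, taken up to rotation. Any edge of a closed path lies on a cycle. We write $C\Rightarrow C'$ when some path leads from the cycle $C$ to the cycle $C'$. A cycle is a \emph{source cycle} if each of its vertices receives only one edge, and a \emph{sink cycle} if each of its vertices emits only one edge.

\subsection{Symbolic dynamics}

Let $X_E\subseteq (E^1)^{\Z}$ be the set of bi-infinite paths in $E$. It is a compact Hausdorff space in the product topology, and the shift is given by $(\sigma_Ex)_i=x_{i+1}$. Homeomorphisms $\sigma$ of $X$ and $\tau$ of $X'$ are \emph{conjugate} if $g\sigma=\tau g$ for some homeomorphism $g\colon X\to X'$. Orbits are always two-sided.

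All matrices below have nonnegative integer entries. \emph{Strong shift equivalence} is the equivalence relation on square matrices generated by $RS\sim SR$, where $R$ and $S$ may be rectangular. Square matrices $A$ and $B$ are \emph{shift equivalent}, with \emph{lag} $\ell\geq1$, if there are $R$ and $S$ such that
\[
A^\ell=RS,\qquad B^\ell=SR,\qquad AR=RB,\qquad SA=BS.
\]
Both terms are applied to graphs through their adjacency matrices.

\begin{theorem}[{Williams \cite{williams}; see \cite[Theorem 7.2.7]{LM}}]\label{thm:williams}
Essential graphs $E$ and $F$ are strongly shift equivalent if and only if $\sigma_E$ and $\sigma_F$ are conjugate.
\end{theorem}

We use shift equivalence only through the following standard consequence.

\begin{corollary}\label{cor:powers}
If essential graphs $E$ and $F$ are shift equivalent with lag $\ell$, then $\sigma_E^n$ and $\sigma_F^n$ are conjugate for every $n\geq\ell$.
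\end{corollary}

\begin{proof}
Take $R,S$ as above for $A=A_E$ and $B=A_F$, and put $R'=A^{n-\ell}R=RB^{n-\ell}$. Then $A^n=R'S$ and $B^n=SR'$. Now $A^n$ is the adjacency matrix of the essential graph whose edges are the paths of length $n$ in $E$. Cutting a bi-infinite path into blocks of length $n$ conjugates $\sigma_E^n$ to the shift of that graph. The same holds for $F$, so Theorem~\ref{thm:williams} applies.
\end{proof}

\subsection{Leavitt path algebras}

Fix a field, and let $L(E)$ be the Leavitt path algebra of $E$ over it, with its usual $\Z$-grading \cite{AAS}. The graded finitely generated projective $L(E)$-modules, up to graded isomorphism, form a monoid $\mathcal V^{\gr}(L(E))$, on which $\Z$ acts by shifting degrees. Its group completion $K_0^{\gr}(L(E))$ is an ordered $\Z[x,x^{-1}]$-module. As usual, an isomorphism of such modules is called \emph{order-preserving} if it maps positive cone onto positive cone.

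For essential $E$, the \emph{talented monoid} $T_E$ of \cite{hazli} is the commutative monoid with generators $v(i)$, for $v\in E^0$ and $i\in\Z$, and relations $v(i)=\sum_{s(e)=v}r(e)(i+1)$. The group $\Z$ acts on it by translating $i$.

The next theorem collects the general facts linking these objects to symbolic dynamics. They are quoted in \cite{CGGH} for the same purpose, and they play no part in our proof that SE implies SSE.

\begin{theorem}\label{thm:general}
Let $E$ and $F$ be any essential graphs.
\begin{enumerate}[label=(\alph*)]
\item If $E$ and $F$ are strongly shift equivalent, then $L(E)$ and $L(F)$ are graded Morita equivalent \cite[Proposition 15]{hazd}.
\item A graded Morita equivalence between $L(E)$ and $L(F)$ induces an order-preserving $\Z[x,x^{-1}]$-module isomorphism $K_0^{\gr}(L(E))\to K_0^{\gr}(L(F))$; see \cite[Theorem 2.3.7]{hazbk}.
\item Such a module isomorphism exists if and only if $E$ and $F$ are shift equivalent; see \cite[Theorem 4.2]{krieger} and \cite[Theorem 3.10]{AP}.
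\item The monoid $T_E$ is cancellative and is $\Z$-isomorphic to $\mathcal V^{\gr}(L(E))$ \cite[Proposition 5.7 and Corollary 5.8]{AHLS}.
\end{enumerate}
\end{theorem}

\section{Roots and orbits}\label{sec:roots}

We first give conditions under which two homeomorphisms with the same $n$-th power are conjugate. We then check that the shift of a meteor graph has the required orbit structure.

\subsection{Roots of a homeomorphism}

Hall's marriage theorem \cite{hall} says that a finite family of finite sets has distinct representatives if, for every $m$, any $m$ members of the family together contain at least $m$ elements. We need an older special case.

\begin{lemma}[K\"onig \cite{konig}]\label{lem:konig}
Given two partitions of a finite set into blocks of the same size $n$, there is a subset that meets each block of each partition exactly once.
\end{lemma}

\begin{proof}
The partitions have equally many blocks. Any $m$ blocks of the first contain $mn$ elements, so they meet at least $m$ blocks of the second. By the marriage theorem, the blocks of the first can be matched bijectively with those of the second so that matched blocks intersect. Choose one element from each of these intersections.
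\end{proof}

\begin{theorem}\label{thm:roots}
Let $\sigma$ and $\tau$ be homeomorphisms of a compact Hausdorff space $X$ such that $\sigma^n=\tau^n$ for some $n\geq1$. Let $P$ be the set of periodic points of $\sigma$, and suppose that
\begin{enumerate}[label=(\roman*)]
\item $X\setminus P$ is a finite union of $\sigma$-orbits, and its points are isolated in $X$;
\item $\sigma$ and $\tau$ agree on $P$.
\end{enumerate}
Then $\sigma$ and $\tau$ are conjugate.
\end{theorem}

\begin{proof}
Put $\rho=\sigma^n=\tau^n$. The maps $\sigma$, $\tau$ and $\rho$ have the same periodic points. Hence each of them permutes $Y=X\setminus P$, with all orbits infinite. It follows that every $\sigma$-orbit in $Y$ is the union of exactly $n$ orbits of $\rho$, and so is every $\tau$-orbit. The set of $\rho$-orbits in $Y$ is thus finite, by (i), and has two partitions into blocks of size $n$. Apply Lemma~\ref{lem:konig}, and pick a point in each selected $\rho$-orbit. We obtain points $y_1,\dots,y_k$ such that each $\sigma$-orbit in $Y$, and each $\tau$-orbit in $Y$, contains exactly one of them.

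Every point of $Y$ is then uniquely of the form $\sigma^jy_i$ with $j\in\Z$, and likewise for $\tau$. So
\[
g(\sigma^jy_i)=\tau^jy_i,\qquad g(p)=p\quad(p\in P)
\]
defines a bijection $g\colon X\to X$. The identity $g\sigma=\tau g$ holds on $Y$ by construction and on $P$ by (ii).

As $X$ is compact Hausdorff, it remains only to show that $g$ is continuous. This is automatic at the points of $Y$, which are isolated. For the points of $P$, consider the homeomorphisms $g_j=\tau^j\sigma^{-j}$. They fix $P$ pointwise by (ii), and $g_{j+n}=g_j$ because $\tau^n=\sigma^n$. Since $g$ agrees with $g_j$ at $\sigma^jy_i$ and with $g_0$ on $P$, we have
\[
g(x)\in\{g_0(x),\dots,g_{n-1}(x)\}\qquad\text{for all }x\in X.
\]
Let $p\in P$ and let $W$ be a neighbourhood of $g(p)=p$. Then $\bigcap_{j=0}^{n-1}g_j^{-1}(W)$ is a neighbourhood of $p$, and $g$ maps it into $W$.
\end{proof}

\subsection{Meteor graphs and their orbits}

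\begin{definition}[\cite{CGGH}]
A connected essential graph is a \emph{meteor graph} if it has exactly two cycles, and these have no common vertex.
\end{definition}

The remaining edges of such a graph form paths from one cycle to the other. We use only the following immediate consequence of the definition:
\begin{equation}\tag{$*$}\label{eq:star}
\begin{gathered}
\text{distinct cycles have no common vertex, and}\\
\text{no three distinct cycles satisfy }C'\Rightarrow C\Rightarrow C''.
\end{gathered}
\end{equation}

In a meteor graph, a bi-infinite path either stays on one cycle or crosses once from one cycle to the other, and in the latter case the crossing determines it. The next proposition makes this precise.

\begin{proposition}\label{prop:orbits}
Let $E$ be an essential graph with $N$ vertices that satisfies \eqref{eq:star}. Then $\sigma_E$ has at most $N$ periodic points. The other points of $X_E$ are isolated and form finitely many orbits.
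\end{proposition}

\begin{proof}
First, every cycle $C$ is a source cycle or a sink cycle. Otherwise there are edges $e,f$ not on $C$ with $r(e)$ and $s(f)$ on $C$. Neither lies on a closed path, because the cycles are disjoint. As $E$ is finite and essential, we can extend $e$ backwards to a cycle $C'$, and $f$ forwards to a cycle $C''$. If two of $C',C,C''$ were equal, then $e$ or $f$ would lie on a closed path. So they are distinct, contrary to \eqref{eq:star}.

Now let $x\in X_E$. Let $I_-$ be the set of $i\in\Z$ such that $s(x_i)$ is on a source cycle, and define $I_+$ in the same way with sink cycles. From a vertex of a source cycle the only way backwards is around that cycle, so $I_-$ is closed downwards. Similarly, $I_+$ is closed upwards. Any $N+1$ consecutive vertices of $x$ include a repetition, so $I_-\cup I_+$ meets every interval of $N+1$ integers.

If $I_-=\Z$ or $I_+=\Z$, then $x$ runs around a single cycle. Such a point is periodic and is determined by $s(x_0)$, so there are at most $N$ of them.

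Otherwise $I_+$ is bounded below and $I_-$ is bounded above. Then $I_-$ is nonempty and has a largest element $a$; in particular, $x$ is not periodic. The interval $[a+1,a+N+1]$ must meet $I_+$, so $a+N+1\in I_+$. Thus the path $x_a\cdots x_{a+N}$ begins on a source cycle and ends on a sink cycle, and it has only one extension in each direction. Hence $x$ is the only point of $X_E$ with these edges in these positions, and so $x$ is isolated. Moreover, this path determines the orbit of $x$, and $E$ has finitely many paths of length $N+1$.
\end{proof}

\section{The classification of meteor graphs}\label{sec:main}

We can now prove the main theorem of \cite{CGGH}.

\begin{theorem}\label{thm:main}
Let $E$ be a meteor graph or, more generally, an essential graph satisfying \eqref{eq:star}. For any essential graph $F$, the following conditions are equivalent.
\begin{enumerate}[label=(\arabic*)]
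\item $L(E)$ is graded Morita equivalent to $L(F)$.
\item $K_0^{\gr}(L(E))\cong K_0^{\gr}(L(F))$ by an order-preserving $\Z[x,x^{-1}]$-module isomorphism.
\item $T_E\cong T_F$ as $\Z$-monoids.
\item $E$ is shift equivalent to $F$.
\item $E$ is strongly shift equivalent to $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
(5)$\Rightarrow$(1)$\Rightarrow$(2)$\Leftrightarrow$(4). These are parts (a), (b) and (c) of Theorem~\ref{thm:general}.

\smallskip
(2)$\Leftrightarrow$(3). By Theorem~\ref{thm:general}(d), $T_E$ is the positive cone of $K_0^{\gr}(L(E))$, and $K_0^{\gr}(L(E))$ is the group completion of $T_E$, compatibly with the $\Z$-actions. The same holds for $F$.

\smallskip
(4)$\Rightarrow$(5). Let $\ell$ be the lag of a shift equivalence, let $N=|E^0|$, and put
\[
n=\ell\cdot N!+1.
\]
By Corollary~\ref{cor:powers}, there is a homeomorphism $h\colon X_E\to X_F$ with $h\sigma_E^n=\sigma_F^nh$. The homeomorphisms $\sigma=\sigma_E$ and $\tau=h^{-1}\sigma_Fh$ of $X_E$ then satisfy $\sigma^n=\tau^n$, so they have the same set $P$ of periodic points.

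Proposition~\ref{prop:orbits} gives hypothesis (i) of Theorem~\ref{thm:roots}, and also $|P|\leq N$. Since $n\equiv1\pmod{N!}$, every permutation of $P$ equals its own $n$-th power. Hence
\[
\sigma|_P=\sigma^n|_P=\tau^n|_P=\tau|_P,
\]
which is hypothesis (ii). Therefore $\sigma_E$ is conjugate to $\tau$, and so to $\sigma_F$. By Theorem~\ref{thm:williams}, $E$ and $F$ are strongly shift equivalent.
\end{proof}

\begin{example}
The choice of $n$ matters. The matrices
\[
A=\begin{pmatrix}1&1&1\\0&0&1\\0&1&0\end{pmatrix}
\qquad\text{and}\qquad
B=\begin{pmatrix}1&1&1\\0&1&0\\0&0&1\end{pmatrix}
\]
satisfy $A^2=B^2$, and $A$ is the adjacency matrix of a meteor graph. The two shifts have conjugate squares, but the first has one fixed point and the second has three. So hypothesis (ii) cannot be dropped from Theorem~\ref{thm:roots}.
\end{example}

Finally, Theorem~\ref{thm:main} contains the extension due to Do, Hazrat and Nam \cite[Theorem 4.3]{DHN}.

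\begin{corollary}
Conditions \textup{(1)--(5)} are equivalent for all essential graphs $E$ and $F$ such that $L(E)$ has Gelfand--Kirillov dimension three.
\end{corollary}

\begin{proof}
By \cite{AAJZ}, if $L(E)$ has finite Gelfand--Kirillov dimension, then the cycles of $E$ are disjoint, and a chain $C_1\Rightarrow\dots\Rightarrow C_d$ of distinct cycles forces the dimension to be at least $2d-1$. Hence $E$ satisfies \eqref{eq:star}.
\end{proof}

A chain of three cycles produces points that are neither periodic nor isolated, so the argument does not reach the graphs treated in \cite{ADN}.

\end{document}
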